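\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lcx}{\leq_{\text{\rm cx}}}
\newcommand{\lst}{\leq_{\text{\rm st}}}
\newcommand{\dm}{\trianglelefteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\newproof{pfm}{Proof of Theorem~\ref{th:1}}

\numberwithin{equation}{section}
\journal{\phantom{.}}

\begin{document}

\begin{frontmatter}

\title{Muirhead--Maclaurin inequalities and a conjecture of Cuttler, Greene and Skandera on monomial means}
\author{Claude}
\date{Autonomous unpublished manuscript}

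\begin{abstract}
We prove a conjecture of A.\ Cuttler, C.\ Greene and M.\ Skandera (2011), which says when one monomial symmetric mean is smaller than another in every number of variables. The degrees of the two means may differ, so the result contains the inequalities of Muirhead and Maclaurin as well as the power mean inequality. We allow arbitrary non-negative real exponents. The main tool is a H\"older type inequality for sampling without replacement, which we obtain by a monotone coupling. The method also applies to Macdonald polynomials. In particular, we extend the known Muirhead type inequalities for Schur, zonal and Jack polynomials to partitions of different sizes.
\end{abstract}

\end{frontmatter}

\section{Introduction}

For $n\in\N$, $\alpha\in[0,\infty)^n$ and $x\in(0,\infty)^n$, let $|\alpha|=\alpha_1+\dots+\alpha_n$ and
$$M_\alpha(x)=\frac1{n!}\sum_{\pi\in\Pi}x_{\pi(1)}^{\alpha_1}\cdots x_{\pi(n)}^{\alpha_n},$$
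where $\Pi$ is the symmetric group on $\{1,\dots,n\}$. If $\alpha\neq0$, then $\M_\alpha=M_\alpha^{1/|\alpha|}$ is called a \emph{monomial mean}. A tuple of exponents shorter than $n$ is always padded with zeros. We prove the following theorem.

\begin{theorem}\label{th:1}
Let $\lambda,\mu\in[0,\infty)^N$ be non-zero and non-increasing. The inequality
\begin{equation}\label{eq:CGS}
\M_\lambda(x)\leq\M_\mu(x)
\end{equation}
holds for all $n\geq N$ and all $x\in(0,\infty)^n$ if and only if
\begin{align}
\frac1{|\lambda|}\sum_{k=1}^r\lambda_k&\leq\frac1{|\mu|}\sum_{k=1}^r\mu_k&&\text{for }r=1,\dots,N,\label{eq:D1}\\
\frac1{|\lambda|}\sum_{k=1}^N(\lambda_k-s)_+&\leq\frac1{|\mu|}\sum_{k=1}^N(\mu_k-s)_+&&\text{for }s\geq0.\label{eq:D2}
\end{align}
\end{theorem}

We write $\lambda\dm\mu$ when \eqref{eq:D1} and \eqref{eq:D2} hold. The first condition says that $\lambda/|\lambda|$ is majorized by $\mu/|\mu|$. If $\lambda$ and $\mu$ are integer partitions with conjugates $\lambda'$ and $\mu'$, then $\sum_k(\lambda_k-r)_+=|\lambda|-\lambda'_1-\dots-\lambda'_r$. In this case the second condition says that $\mu'/|\mu|$ is majorized by $\lambda'/|\lambda|$, and the relation $\dm$ is known as \emph{double majorization}.

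For integer partitions, Theorem~\ref{th:1} was conjectured by A.\ Cuttler, C.\ Greene and M.\ Skandera (\cite{CGS}, Conjecture 5.1). They classified the inequalities between the means built from elementary symmetric polynomials, and between those built from power sums. For monomial means they showed that double majorization is necessary, and that it is sufficient if $|\lambda|\leq|\mu|$. That case follows from the inequalities of Jensen and Muirhead (cf.\ \cite{HLP}, Section 2.21). To our knowledge, the case $|\lambda|>|\mu|$, which includes Maclaurin's inequalities, has remained open.

Muirhead's inequality has been extended to other families of symmetric polynomials. S.\ Sra \cite{Sra} proved it for normalized Schur polynomials, confirming another conjecture from \cite{CGS}. C.\ McSwiggen and J.\ Novak \cite{MN} treated spherical functions. H.\ Chen, A.\ Khare and S.\ Sahi \cite{CKS} stated conjectures for Jack and Macdonald polynomials, and C.\ McSwiggen and S.\ Sahi \cite{MS} obtained majorization inequalities for these two families from logarithmic convexity. These analogues of Muirhead's inequality compare polynomials of the same degree.

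Our starting point is the method by which A.\ Komisarski and T.\ Rajba \cite{KR} proved an inequality of I.\ Ra\c{s}a and a Muirhead inequality for convex orders. They pair permutations that differ by a transposition, realize a stochastic order by a monotone coupling, and apply a four-point inequality for convex functions. In \cite{KR} the stochastic order is an assumption. Here we show that it holds automatically between the law of a variable drawn from $x_1,\dots,x_n$ and the same law tilted by the left-hand side of the inequality. The coupling then allows us to use H\"older's inequality with weights whose sum exceeds one.

In Section 2, we establish this H\"older type inequality (Theorem~\ref{th:holder}) and deduce Theorem~\ref{th:1}. In Section 3, we carry the argument over to Macdonald polynomials (Theorem~\ref{th:main}). As a consequence, $\lambda\dm\mu$ implies the analogue of \eqref{eq:CGS} for Jack polynomials with any positive parameter (Theorem~\ref{th:jack}).

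\section{The H\"older type inequality and monomial means}

We begin with some standard facts on stochastic orders (see \cite{SS}). Let $\sigma$ and $\rho$ be probability distributions on a finite partially ordered set $K$. We write $\sigma\lst\rho$ if $\int\varphi\,d\sigma\leq\int\varphi\,d\rho$ for every non-decreasing $\varphi\colon K\to\mathbb R$. For finitely supported distributions $\eta$ and $\zeta$ on $\mathbb R$, we write $\eta\lcx\zeta$ if the corresponding inequality holds for every convex $\varphi$. Equivalently, $\eta$ and $\zeta$ have the same mean and the inequality holds for the functions $\varphi(u)=(u-s)_+$, $s\in\mathbb R$.

\begin{theorem}[\cite{Strassen}]\label{th:strassen}
\begin{itemize}
\item[{\rm\textbf{a)}}] If $\sigma\lst\rho$, then there is a pair of random elements $U\sim\sigma$ and $V\sim\rho$ with $P(U\leq V)=1$.
\item[{\rm\textbf{b)}}] If $\eta\lcx\zeta$, then there is a pair of random variables $X\sim\eta$ and $Y\sim\zeta$ with $\E(Y\mid X)=X$.
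\end{itemize}
\end{theorem}

We also use two classical facts (\cite{MOA}, Chapter 2). A vector $u$ is majorized by $v$ if and only if $u=Av$ for a doubly stochastic matrix $A$. By Birkhoff's theorem, every such matrix is a convex combination of permutation matrices.

The next lemma is the common step in the inductive proofs of this paper. Its point is that the weights $w_j$ with $a_j=0$ are not restricted. The use of relative entropy to prove inequalities of H\"older type is well known (see e.g.\ \cite{CC}).

\begin{lemma}\label{lm:step}
Let $\sigma$ be a strictly positive probability distribution on a finite partially ordered set $K$, and let $g,f,f_1,\dots,f_m\colon K\to(0,\infty)$. Let $a_j,w_j\geq0$ $(j=1,\dots,m)$ satisfy $\sum_{j:\,a_j>0}w_j\leq1$. Put
$$a=\sum_{j=1}^mw_ja_j,\qquad Z=\int g^af\,d\sigma,\qquad Z_j=\int g^{a_j}f_j\,d\sigma,\qquad \rho=\frac{g^af}Z\,\sigma.$$
Assume that
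\begin{enumerate}[\upshape (i)]
\item $f\leq\prod_jf_j^{w_j}$,
\item $f_1,\dots,f_m$ are non-increasing,
\item $\sigma\lst\rho$.
\end{enumerate}
Then $Z\leq\prod_jZ_j^{w_j}$.
\end{lemma}

\begin{proof}
By (iii) and Theorem~\ref{th:strassen}a, we may choose $U\sim\sigma$ and $V\sim\rho$ with $P(U\leq V)=1$. Let $h=\E\ln\frac{\rho(V)}{\sigma(V)}$. Jensen's inequality gives $-h\leq\ln\E\frac{\sigma(V)}{\rho(V)}=0$. By the definition of $\rho$,
\begin{equation}\label{eq:lnZ}
\ln Z=a\,\E\ln g(V)+\E\ln f(V)-h.
\end{equation}
If $a_j>0$, we change the measure and apply Jensen's inequality:
$$\ln Z_j=\ln\E\Bigl(g(V)^{a_j}f_j(V)\frac{\sigma(V)}{\rho(V)}\Bigr)\geq a_j\,\E\ln g(V)+\E\ln f_j(V)-h.$$
If $a_j=0$, we use the coupling instead. By (ii) we have $P(f_j(U)\geq f_j(V))=1$, and therefore
$$\ln Z_j=\ln\E f_j(U)\geq\E\ln f_j(U)\geq\E\ln f_j(V).$$
We multiply these inequalities by $w_j$ and add them, obtaining
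$$\sum_jw_j\ln Z_j\geq a\,\E\ln g(V)+\E\sum_jw_j\ln f_j(V)-h\sum_{j:\,a_j>0}w_j.$$
The last sum is at most $1$ and $h\geq0$. By (i) and \eqref{eq:lnZ}, the right-hand side is at least $\ln Z$.
\end{proof}

\begin{definition}\label{df:adm}
Let $\lambda\in[0,\infty)^n$. An \emph{admissible decomposition} of $\lambda$ is a representation $\lambda=\sum_{j=1}^mw_j\alpha^j$ with $w_j\geq0$ and $\alpha^j\in[0,\infty)^n$, such that
$$\sum_{j:\,\alpha^j_k>0}w_j\leq1\qquad\text{for }k=1,\dots,n.$$
\end{definition}

For $\alpha=(\alpha_1,\dots,\alpha_n)$ we write $\overline\alpha=(\alpha_2,\dots,\alpha_n)$. If $\lambda=\sum_jw_j\alpha^j$ is admissible, then so is $\overline\lambda=\sum_jw_j\overline\alpha^{\,j}$.

\begin{theorem}\label{th:holder}
Let $\lambda=\sum_{j=1}^mw_j\alpha^j$ be an admissible decomposition in $[0,\infty)^n$. Then
\begin{equation}\label{eq:holder}
M_\lambda(x)\leq\prod_{j=1}^mM_{\alpha^j}(x)^{w_j}\qquad\text{for all }x\in(0,\infty)^n.
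\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ the two sides are equal, so let $n\geq2$. We may permute the variables, and we may apply one permutation to the coordinates of all the tuples $\lambda,\alpha^1,\dots,\alpha^m$. Thus we assume that $x_1\leq\dots\leq x_n$ and $\lambda_1=\max_k\lambda_k$. Let $x^{(i)}$ denote $x$ with its $i$-th coordinate deleted. For every $\alpha$ we have
\begin{equation}\label{eq:rec}
M_\alpha(x)=\frac1n\sum_{i=1}^nx_i^{\alpha_1}M_{\overline\alpha}(x^{(i)}).
\end{equation}
We apply Lemma~\ref{lm:step} to the uniform distribution $\sigma$ on $K=\{1,\dots,n\}$, with
$$a_j=\alpha^j_1,\qquad g(i)=x_i,\qquad f(i)=M_{\overline\lambda}(x^{(i)}),\qquad f_j(i)=M_{\overline\alpha^{\,j}}(x^{(i)}).$$
Then $a=\lambda_1$, and by \eqref{eq:rec} the conclusion of the lemma is \eqref{eq:holder}. It remains to check the three assumptions.

Condition (i) is the induction hypothesis. Passing from $x^{(i)}$ to $x^{(i+1)}$ replaces the variable $x_{i+1}$ by $x_i$. Since all exponents are non-negative, (ii) follows.

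For (iii), note that $\rho(i)$ is proportional to the sum of the products $\prod_kx_{\pi(k)}^{\lambda_k}$ over all $\pi\in\Pi$ with $\pi(1)=i$. Fix $u<v$. Given $\pi$ with $\pi(1)=u$, let $l=\pi^{-1}(v)$, and let $\pi'$ be obtained from $\pi$ by exchanging the values $u$ and $v$. The map $\pi\mapsto\pi'$ is a bijection onto the set of permutations with $\pi'(1)=v$. It multiplies the product by $(x_v/x_u)^{\lambda_1-\lambda_l}\geq1$. Hence $\rho(1)\leq\dots\leq\rho(n)$. Consequently $\rho(\{1,\dots,i\})\leq i/n$ for each $i$, which means that $\sigma\lst\rho$.
\end{proof}

\begin{remark}
If $\sum_jw_j=1$, then \eqref{eq:holder} is H\"older's inequality. If the tuples $\alpha^j$ have disjoint supports and all $w_j=1$, then it follows from the negative association of random permutations \cite{JP}. If $x_{\pi(1)},\dots,x_{\pi(n)}$ were replaced by independent random variables, \eqref{eq:holder} would be a case of H.\ Finner's inequality \cite{Finner}, which holds for arbitrary non-negative functions.
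\end{remark}

In contrast with the independent case, the sign of the exponents matters.

\begin{example}
Let $n=2$. The decomposition $(1,-1)=(1,0)+(0,-1)$ meets all the requirements of Definition~\ref{df:adm} except non-negativity. However, for $x_1\neq x_2$,
$$M_{(1,-1)}(x)-M_{(1,0)}(x)M_{(0,-1)}(x)=\frac{(x_1-x_2)^2}{4x_1x_2}>0.$$
\end{example}

Next we connect admissible decompositions with double majorization. For $\pi\in\Pi$ let $\mu^\pi=(\mu_{\pi(1)},\dots,\mu_{\pi(n)})$.

\begin{lemma}\label{lm:dec}
Let $\lambda,\mu\in[0,\infty)^n$ be non-zero and non-increasing, and let $\lambda\dm\mu$. Then there is an admissible decomposition $\lambda=\sum_{\pi\in\Pi}w_\pi\mu^\pi$ with $\sum_\pi w_\pi=|\lambda|/|\mu|$.
\end{lemma}

\begin{proof}
Put $c=|\lambda|/|\mu|$, and let $r$ be the number of positive coordinates of $\mu$. It suffices to find a doubly stochastic matrix $A$ such that
\begin{equation}\label{eq:A}
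c\sum_{l=1}^rA_{kl}\mu_l=\lambda_k\quad\text{and}\quad c\sum_{l=1}^rA_{kl}\leq1\qquad\text{for }k=1,\dots,n.
\end{equation}
Indeed, by Birkhoff's theorem $A_{kl}=\sum_{\pi:\,\pi(k)=l}p_\pi$ for a probability distribution $(p_\pi)$ on $\Pi$, and we can take $w_\pi=cp_\pi$.

Let $c\leq1$. By \eqref{eq:D1}, $\lambda/c$ is majorized by $\mu$, so $\lambda/c=A\mu$ for a doubly stochastic $A$. The second condition in \eqref{eq:A} is automatic.

Let $c>1$. We consider the probability distributions
$$\eta=\frac1{cn}\sum_{k=1}^n\delta_{\lambda_k}+\Bigl(1-\frac1c\Bigr)\delta_0,\qquad\zeta=\frac1n\sum_{l=1}^n\delta_{\mu_l}.$$
Both are supported in $[0,\infty)$ and have mean $|\mu|/n$, so \eqref{eq:D2} gives $\eta\lcx\zeta$. Take $X$ and $Y$ as in Theorem~\ref{th:strassen}b. Choosing at random among equal coordinates of $\mu$, we write $Y=\mu_L$, where $L$ is uniformly distributed on $\{1,\dots,n\}$. We define
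$$A_{kl}=\frac1c\,P(L=l\mid X=\lambda_k)\qquad\text{for }1\leq k\leq n,\ 1\leq l\leq r.$$
Then \eqref{eq:A} holds, because $\E(Y\mid X)=X$. Since $Y\geq0$, we also have $Y=0$ almost surely on $\{X=0\}$. Therefore, for $l\leq r$,
$$\frac1n=P(L=l)=\frac1{cn}\sum_{k=1}^nP(L=l\mid X=\lambda_k)=\frac1n\sum_{k=1}^nA_{kl}.$$
Thus each of the first $r$ columns has sum $1$. Together with \eqref{eq:A} this gives $r\leq n/c<n$. Setting $A_{kl}=\frac1{n-r}\bigl(1-\sum_{i=1}^rA_{ki}\bigr)$ for $l>r$ completes $A$ to a doubly stochastic matrix.
\end{proof}

\begin{pfm}
Assume that $\lambda\dm\mu$. This relation is not affected by appending zeros, so we may regard $\lambda$ and $\mu$ as $n$-tuples. Since $M_{\mu^\pi}=M_\mu$, Lemma~\ref{lm:dec} and Theorem~\ref{th:holder} give $M_\lambda(x)\leq M_\mu(x)^{|\lambda|/|\mu|}$, which is \eqref{eq:CGS}.

For integer exponents the converse is proved in \cite{CGS}. We include the short argument for real ones. Assume that \eqref{eq:CGS} always holds. Let $r$ of the variables be equal to $R$ and the others to $1$. Then $\ln M_\lambda(x)/\ln R\to\lambda_1+\dots+\lambda_r$ as $R\to\infty$. The same applies to $\mu$, so \eqref{eq:D1} holds.

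Condition \eqref{eq:D2} is trivial for $s=0$. Fix $s>0$ and an integer $R\geq2$. For $n$ divisible by $R$, let $n/R$ of the variables be equal to $R^{1/s}$ and the others to $1$. As $n\to\infty$, a sample of size $N$ drawn without replacement from these variables converges in law to an independent sample. Hence
$$M_\lambda(x)\longrightarrow\prod_{k=1}^N\bigl(1-R^{-1}+R^{\lambda_k/s-1}\bigr).$$
The logarithm of this product, divided by $\ln R$, tends to $\frac1s\sum_k(\lambda_k-s)_+$ as $R\to\infty$. The same computation for $\mu$ yields \eqref{eq:D2}.
\end{pfm}

For $|\lambda|=|\mu|$, Theorem~\ref{th:1} is Muirhead's inequality. For tuples of zeros and ones it gives Maclaurin's inequalities, and for $N=1$ it gives the power mean inequality.

\section{The Muirhead--Maclaurin type inequality for Macdonald and Jack polynomials}

We now extend Theorem~\ref{th:holder} to Macdonald polynomials. Their branching rule takes the place of \eqref{eq:rec}. The set $K$ is no longer a chain, so we obtain the stochastic order from the following two facts.

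\begin{theorem}[\cite{FKG}]\label{th:FKG}
Let $K$ be a finite product of finite chains. Let $\sigma$ be a probability distribution on $K$ such that
\begin{equation}\label{eq:lattice}
\sigma(\kappa\vee\widetilde\kappa)\,\sigma(\kappa\wedge\widetilde\kappa)\geq\sigma(\kappa)\,\sigma(\widetilde\kappa)\qquad\text{for all }\kappa,\widetilde\kappa\in K.
\end{equation}
Then any two non-decreasing functions on $K$ have non-negative covariance under $\sigma$. In particular, $\sigma\lst\rho$ whenever $\rho$ has a non-decreasing density with respect to $\sigma$.
\end{theorem}

The second fact is the four-point inequality used in \cite{KR} (see \cite{HLP}, Theorem 108).

\begin{remark}\label{rm:four}
Let $\varphi$ be convex on $[a,d]$. Then $\varphi(b)+\varphi(c)\leq\varphi(a)+\varphi(d)$ for any $b,c\in[a,d]$ with $b+c=a+d$.
\end{remark}

Fix $q,t\in(0,1)$. Let $\N_0=\{0,1,\dots\}$, and let $\Lambda_n$ be the set of non-increasing tuples in $\N_0^n$. For $\alpha\in\N_0^n$ we denote by $\alpha^\downarrow\in\Lambda_n$ its non-increasing rearrangement, and we put
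$$z(\alpha)=(q^{\alpha_1}t^{n-1},q^{\alpha_2}t^{n-2},\dots,q^{\alpha_n}).$$
We write $(u)_\infty=\prod_{i\geq0}(1-uq^i)$ and $\chi(u)=(tu)_\infty/(qu)_\infty$. For $\nu\in\Lambda_n$ with $n\geq2$, let
$$K(\nu)=\{\kappa\in\N_0^{n-1}:\ \nu_{i+1}\leq\kappa_i\leq\nu_i\ \text{ for }i=1,\dots,n-1\}\subset\Lambda_{n-1}.$$
With the coordinatewise order, $K(\nu)$ is a product of chains.

Let $P_\nu$ be the monic Macdonald polynomial in $n$ variables with parameters $q,t$. We need the following properties (\cite{Macdonald}, Chapter VI, Sections 4, 6 and 7).

\begin{itemize}
\item[(P1)] $P_\nu$ is symmetric, homogeneous of degree $|\nu|$, and of degree at most $\nu_1$ in each variable. For $n=1$ it equals $x_1^{\nu_1}$.
\item[(P2)] (Branching rule.) $P_\nu(x_1,\dots,x_n)=\sum_{\kappa\in K(\nu)}\psi_{\nu/\kappa}\,x_1^{|\nu|-|\kappa|}P_\kappa(x_2,\dots,x_n)$, where
$$\psi_{\nu/\kappa}=\prod_{1\leq i\leq j\leq n-1}\frac{\chi(q^{\kappa_i-\kappa_j}t^{j-i})\,\chi(q^{\nu_i-\nu_{j+1}}t^{j-i})}{\chi(q^{\nu_i-\kappa_j}t^{j-i})\,\chi(q^{\kappa_i-\nu_{j+1}}t^{j-i})}.$$
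\item[(P3)] (Evaluation formula.)
$$P_\nu(t^{n-1},\dots,t,1)=t^{\sum_i(i-1)\nu_i}\prod_{1\leq i<j\leq n}\frac{(q^{\nu_i-\nu_j}t^{j-i})_\infty\,(t^{j-i+1})_\infty}{(q^{\nu_i-\nu_j}t^{j-i+1})_\infty\,(t^{j-i})_\infty}.$$
\item[(P4)] (Symmetry.) The polynomials $\Omega_\nu=P_\nu/P_\nu(t^{n-1},\dots,t,1)$ satisfy $\Omega_\lambda(z(\nu))=\Omega_\nu(z(\lambda))$ for all $\lambda,\nu\in\Lambda_n$.
\end{itemize}

All the arguments of $\chi$ in (P2) lie in $(0,1]$, so $\psi_{\nu/\kappa}>0$. It follows that $P_\nu$ has non-negative coefficients.

\begin{definition}
For $\alpha\in\N_0^n$ and $\nu\in\Lambda_n$ we put $F_\alpha(\nu)=\Omega_\nu(z(\alpha))$. If $n\geq2$ and $\kappa\in K(\nu)$, we also put
$$\sigma_\nu(\kappa)=\psi_{\nu/\kappa}\,t^{(n-1)(|\nu|-|\kappa|)}\,\frac{P_\kappa(t^{n-2},\dots,t,1)}{P_\nu(t^{n-1},\dots,t,1)}.$$
\end{definition}

Evaluating (P2) at $z(\alpha)$, we get the counterpart of \eqref{eq:rec}:
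\begin{equation}\label{eq:recF}
F_\alpha(\nu)=\sum_{\kappa\in K(\nu)}\sigma_\nu(\kappa)\,q^{\alpha_1(|\nu|-|\kappa|)}F_{\overline\alpha}(\kappa).
\end{equation}
The case $\alpha=0$ shows that $\sigma_\nu$ is a strictly positive probability distribution on $K(\nu)$. Formula \eqref{eq:vand} below is a form of the weight in A.\ Okounkov's $q$-integral representation \cite{Okounkov}.

\begin{lemma}\label{lm:sigma}
The distribution $\sigma_\nu$ satisfies \eqref{eq:lattice}.
\end{lemma}

\begin{proof}
We insert (P2) and (P3) into the definition of $\sigma_\nu(\kappa)$. Let $i<j$ and $u=q^{\kappa_i-\kappa_j}t^{j-i}$. The factors which depend on both $\kappa_i$ and $\kappa_j$ have the product
$$\chi(u)\,\frac{(u)_\infty}{(tu)_\infty}=\frac{(u)_\infty}{(qu)_\infty}=1-u.$$
Each remaining factor depends on at most one coordinate of $\kappa$. Hence
\begin{equation}\label{eq:vand}
\ln\sigma_\nu(\kappa)=\sum_ic_i(\kappa_i)-\sum_{i<j}\varphi_{ij}(\kappa_i-\kappa_j),\qquad\varphi_{ij}(s)=-\ln(1-q^st^{j-i}),
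\end{equation}
for some real functions $c_i$. The function $\varphi_{ij}(s)=\sum_{l\geq1}q^{ls}t^{l(j-i)}/l$ is convex on $[0,\infty)$.

Let $\kappa,\widetilde\kappa\in K(\nu)$. The terms $c_i$ contribute equally to both sides of \eqref{eq:lattice}. So does $\varphi_{ij}$, unless $\kappa_i-\widetilde\kappa_i$ and $\kappa_j-\widetilde\kappa_j$ have opposite signs. In that case we may assume that $\kappa_i>\widetilde\kappa_i$ and $\kappa_j<\widetilde\kappa_j$. The arguments of $\varphi_{ij}$ at $\widetilde\kappa$, $\kappa\wedge\widetilde\kappa$, $\kappa\vee\widetilde\kappa$ and $\kappa$ are then
$$a=\widetilde\kappa_i-\widetilde\kappa_j,\qquad b=\widetilde\kappa_i-\kappa_j,\qquad c=\kappa_i-\widetilde\kappa_j,\qquad d=\kappa_i-\kappa_j.$$
We have $a\geq0$, $b,c\in[a,d]$ and $b+c=a+d$. Remark~\ref{rm:four} gives $\varphi_{ij}(b)+\varphi_{ij}(c)\leq\varphi_{ij}(a)+\varphi_{ij}(d)$. Summing over $i<j$, we obtain \eqref{eq:lattice}.
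\end{proof}

Part a) of the next lemma is the argument by symmetry and convexity which underlies the known results for equal degrees (cf.\ \cite{Sra,MN,MS}).

\begin{lemma}\label{lm:F}
\begin{itemize}
\item[{\rm\textbf{a)}}] If $\alpha\in\N_0^n$ and $\nu\in\Lambda_n$, then $F_\alpha(\nu)\leq F_{\alpha^\downarrow}(\nu)$.
\item[{\rm\textbf{b)}}] Let $\beta\in\Lambda_n$ and $a\geq\beta_1$. On $\Lambda_n$ with the coordinatewise order, the function $\kappa\mapsto F_\beta(\kappa)$ is non-increasing, and the function $\kappa\mapsto q^{-a|\kappa|}F_\beta(\kappa)$ is non-decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{a)} Let $u(\alpha)$ be the vector with coordinates $\alpha_i\ln\frac1q+(n-i)\ln\frac1t$. The sum of any $r$ coordinates of $u(\alpha)$ is at most the sum of the first $r$ coordinates of $u(\alpha^\downarrow)$, with equality for $r=n$. Thus $u(\alpha)$ is majorized by $u(\alpha^\downarrow)$, so it is a convex combination of rearrangements of $u(\alpha^\downarrow)$. The function $u\mapsto\Omega_\nu(e^{-u_1},\dots,e^{-u_n})$ is symmetric. It is convex because $\Omega_\nu$ has non-negative coefficients. This proves the inequality.

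\textbf{b)} By (P4) we have $F_\beta(\kappa)=\Omega_\beta(z(\kappa))$. By (P1), this is a linear combination, with non-negative coefficients, of the functions $q^{\gamma_1\kappa_1+\dots+\gamma_n\kappa_n}$ with $0\leq\gamma_i\leq\beta_1$. Since $q<1$, both assertions hold for each of these functions.
\end{proof}

We can now prove the main result of this section. Let $L_n=\{c\,z(\nu):\ c>0,\ \nu\in\Lambda_n\}$.

\begin{theorem}\label{th:main}
Let $q,t\in(0,1)$, $\lambda\in\Lambda_n$ and $x\in L_n$.
\begin{itemize}
\item[{\rm\textbf{a)}}] If $\lambda=\sum_{j=1}^mw_j\alpha^j$ is an admissible decomposition with $\alpha^j\in\N_0^n$, then
$$\Omega_\lambda(x)\leq\prod_{j=1}^m\Omega_{(\alpha^j)^\downarrow}(x)^{w_j}.$$
\item[{\rm\textbf{b)}}] If $\lambda$ and $\mu\in\Lambda_n$ are non-zero and $\lambda\dm\mu$, then $\Omega_\lambda(x)^{1/|\lambda|}\leq\Omega_\mu(x)^{1/|\mu|}$.
\end{itemize}
\end{theorem}

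\begin{proof}
Part b) follows from part a) and Lemma~\ref{lm:dec}. Both sides in a) are homogeneous of degree $|\lambda|$, so we may take $x=z(\nu)$. By (P4), we have to show that
\begin{equation}\label{eq:Fmain}
F_\lambda(\nu)\leq\prod_{j=1}^mF_{(\alpha^j)^\downarrow}(\nu)^{w_j}\qquad\text{for all }\nu\in\Lambda_n.
\end{equation}
We use induction on $n$. For $n=1$ we have $F_\alpha(\nu)=q^{\alpha_1\nu_1}$, and \eqref{eq:Fmain} is an equality.

Let $n\geq2$, and let $\beta^j\in\Lambda_{n-1}$ be the non-increasing rearrangement of $\overline\alpha^{\,j}$. We apply Lemma~\ref{lm:step} with $K=K(\nu)$, $\sigma=\sigma_\nu$ and
$$a_j=\alpha^j_1,\qquad g(\kappa)=q^{|\nu|-|\kappa|},\qquad f=F_{\overline\lambda},\qquad f_j=F_{\beta^j}.$$
Condition (i) is the induction hypothesis, and (ii) follows from Lemma~\ref{lm:F}b. Since $a=\lambda_1\geq\lambda_2$, the same lemma shows that $g^af$ is non-decreasing. Hence (iii) holds by Lemma~\ref{lm:sigma} and Theorem~\ref{th:FKG}. In view of \eqref{eq:recF}, Lemma~\ref{lm:step} gives
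$$F_\lambda(\nu)\leq\prod_{j=1}^mF_{(\alpha^j_1,\beta^j)}(\nu)^{w_j}.$$
The tuple $(\alpha^j_1,\beta^j)$ is a rearrangement of $\alpha^j$, so Lemma~\ref{lm:F}a yields \eqref{eq:Fmain}.
\end{proof}

\begin{remark}
Some restriction on $x$ is needed in Theorem~\ref{th:main}. For $n=2$ we have $(1,1)\dm(1,0)$, and the corresponding inequality $x_1x_2/t\leq(x_1+x_2)^2/(1+t)^2$ fails at $x=(1,1)$. The restriction disappears in the limit $q\to1$.
\end{remark}

Let $\tau>0$. If $t=q^\tau$ and $q\to1$, then the coefficients of $P_\lambda$ converge to those of the monic Jack polynomial $P_\lambda^{(1/\tau)}$. If next $\tau\to0$, they converge to those of the monomial symmetric polynomial (\cite{Macdonald}, Chapter VI, Section 10). We put
$$\Omega^{(\tau)}_\lambda(x)=\frac{P_\lambda^{(1/\tau)}(x)}{P_\lambda^{(1/\tau)}(1,\dots,1)}.$$
The values $\tau=1$ and $\tau=\frac12$ give the normalized Schur and zonal polynomials, respectively.

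\begin{theorem}\label{th:jack}
\begin{itemize}
\item[{\rm\textbf{a)}}] For every $\tau>0$, both parts of Theorem~\ref{th:main} hold with $\Omega^{(\tau)}$ in place of $\Omega$, for all $x\in(0,\infty)^n$.
\item[{\rm\textbf{b)}}] Let $\lambda,\mu\in\Lambda_N$ be non-zero. Then $\lambda\dm\mu$ if and only if
$$\Omega^{(\tau)}_\lambda(x)^{1/|\lambda|}\leq\Omega^{(\tau)}_\mu(x)^{1/|\mu|}\qquad\text{for all }\tau>0,\ n\geq N\text{ and }x\in(0,\infty)^n.$$
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{a)} By symmetry and homogeneity we may assume that $x_1\leq\dots\leq x_n\leq1$. For $q\in(0,1)$ put $t=q^\tau$ and $\nu_i=\lfloor\ln x_i/\ln q\rfloor$. Then $\nu\in\Lambda_n$, and $z(\nu)\to x$ as $q\to1$. Hence $\Omega_\beta(z(\nu))\to\Omega^{(\tau)}_\beta(x)$ for each fixed $\beta\in\Lambda_n$, and we pass to the limit in Theorem~\ref{th:main}.

\textbf{b)} One implication is contained in a). For the other, we let $\tau\to0$ to obtain \eqref{eq:CGS}, and we apply Theorem~\ref{th:1}.
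\end{proof}

\begin{example}
Let $Q_\lambda$ stand for $M_\lambda$, or for $\Omega^{(\tau)}_\lambda$ with a fixed $\tau>0$. In each item, $n$ is at least the length of the partitions involved. Theorems~\ref{th:holder} and \ref{th:jack} give the following inequalities.
\begin{enumerate}[\upshape (i)]
\item The decomposition $(3,2,1)=\frac12(3,1,0)+\frac12(3,0,1)+\frac12(0,3,1)$ is admissible, so
$$Q_{(3,2,1)}^{1/6}\leq Q_{(3,1)}^{1/4}.$$
\item If $\lambda\cup\mu$ consists of the parts of $\lambda$ together with the parts of $\mu$, then $Q_{\lambda\cup\mu}\leq Q_\lambda Q_\mu$.
\item Let $\lambda^{[k]}$ be the union of $k$ copies of a partition $\lambda$. In $\lambda^{[k+1]}$ we replace one copy at a time by zeros, and we give each of the resulting $k+1$ tuples the weight $\frac1k$. This decomposition is admissible, so
$$Q_{\lambda^{[k+1]}}^{1/(k+1)}\leq Q_{\lambda^{[k]}}^{1/k}.$$
For $\lambda=(1)$ these are Maclaurin's inequalities.
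\end{enumerate}
\end{example}

For a single value of $\tau$, double majorization is sufficient but need not be necessary. In particular, our results do not classify all inequalities between Schur means.

\begin{example}
Let $\tau=1$, $n\geq2$ and $p_k=x_1^k+\dots+x_n^k$. The Schur polynomial of the partition $(2,1)$ is $(p_1^3-p_3)/3$. Since $p_3\geq p_1^3/n^2$, we have
$$\Omega^{(1)}_{(2,1)}(x)=\frac{p_1^3-p_3}{n^3-n}\leq\frac{p_1^3}{n^3}=\Omega^{(1)}_{(1,0)}(x)^3.$$
On the other hand, \eqref{eq:D2} fails for $\lambda=(2,1)$, $\mu=(1,0)$ and $s=1$.
\end{example}

Inequalities with weights as in Definition~\ref{df:adm} are often derived from submodularity. Our last example shows that $\lambda\mapsto\ln M_\lambda(x)$ is neither submodular nor supermodular, even on $\Lambda_3$.

\begin{example}
Let $x=(4,3,1)$. For an integer $a\geq2$ put
$$r(a)=\frac{M_{(a,2,1)}(x)}{M_{(a,2,0)}(x)}=\frac{12\cdot4^a+20\cdot3^a+84}{10\cdot4^a+17\cdot3^a+25}.$$
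Let $a<b$, $\lambda=(a,2,1)$ and $\mu=(b,2,0)$. Then $M_{\lambda\vee\mu}(x)M_{\lambda\wedge\mu}(x)-M_\lambda(x)M_\mu(x)$ has the sign of $r(b)-r(a)$. The difference $r(a)-\frac65$ has the sign of $135-3^a$ and tends to $0$ as $a\to\infty$. Hence $r(5)<r(4)$, whereas $r(b)>r(5)$ for all large $b$, so both signs occur.
\end{example}

\end{document}
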